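\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Disk}{\mathbb D}
\newcommand{\Mandel}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\mRR}{\boldsymbol R}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\Kf}{\mathfrak K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\prm}{\mathrm{prm}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[MLC at satellite parameters: a short proof]{A short proof of local connectivity of the Mandelbrot set at some satellite parameters of bounded type}
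\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dudko and Lyubich proved that certain satellite copies of the Mandelbrot set scale linearly at every Siegel parameter of periodic type. They also proved that the associated infinitely renormalizable parameters are rigid and have locally connected Julia sets of positive area. We give a shorter proof from the same input, the pacman renormalization theory of Dudko, Lyubich and Selinger. External rays and puzzles of transcendental maps are replaced by one invariant tree in the plane of a polynomial. The area estimate is reduced to counting disjoint sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main themes}
By the work of Yoccoz, local connectivity of the Mandelbrot set $\Mandel$ is a question about infinitely renormalizable parameters. It was first settled at some parameters of bounded satellite type by Dudko and Lyubich \cite{DL1}.

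Their starting point is the hyperbolic pacman renormalization operator of \cite{DLS}. The main task is to find a full copy of $\Mandel$ on its unstable manifold. Pacmen are not branched coverings, so the classical puzzle is unavailable. It is rebuilt in \cite{DL1} for the transcendental extensions of pacmen, starting from a description of their escaping sets.

We keep the starting point and replace the rest by three observations.
\begin{itemize}
\item It is enough to bound one little Julia set along one sequence of parabolic \emph{polynomials}. Pullbacks contract the hyperbolic metric, except near some periodic points. An invariant tree keeps the little Julia set away from those points.
\item One quadratic-like restriction then gives scaling, rigidity and \emph{a priori} bounds, by the Schwarz lemma and a nest of parameter disks.
\item A fixed lower bound for the area of the filled Julia set passes from a renormalization to the original map. The reason is that the escaping points produce many disjoint sets of comparable area.
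\end{itemize}

\subsection{Statement of the results}
Let $p_c(z)=z^2+c$, and let $c(\theta)$ be the point of the main cardioid with rotation number $\theta$. The molecule map $\mRR_\prm$ of \cite[Appendix C]{DLS} acts on rotation numbers as
\[
R_\prm(\theta)=\frac{\theta}{1-\theta}\quad(0\le\theta\le\tfrac12),\qquad
R_\prm(\theta)=\frac{2\theta-1}{\theta}\quad(\tfrac12\le\theta\le1).
\]
On the satellite copy $\Mandel_r$ attached at $c(r)$, it is the canonical homeomorphism onto $\Mandel_{R_\prm(r)}$.

Fix an irrational $\theta$ of period $\mm$ under $R_\prm$, and put $\lambda=(R_\prm^\mm)'(\theta)>1$. Given a copy $\Mandel_0$ near $c(\theta)$, let $\Mandel_n$, $n\le0$, be its successive preimages near $c(\theta)$ under $\mRR_\prm^\mm$. Let $\mRR_n\colon\Mandel_n\to\Mandel$ be the straightening.

\begin{thm}[{\cite[Theorem 1.1]{DL1}}]\label{thm:main}
Arbitrarily close to $c(\theta)$ there is a copy $\Mandel_0$, centered at the main molecule, for which the following \textbf{scaling} law holds with some $\eps>0$:
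\[
\mRR_\prm^\mm(c)=c(\theta)+\lambda\,(c-c(\theta))+O\big(|c-c(\theta)|^{1+\eps}\big),\qquad c\in\bigcup_{n<0}\Mandel_n .
\]
Moreover, for every $n\le0$:
\begin{itemize}
\item \textbf{rigidity:} $\bigcap_{i\ge0}\Dom\mRR_n^i$ is a single point $c_n$;
\item \textbf{JLC:} the Julia set of $p_{c_n}$ is locally connected;
\item \textbf{positive measure:} this Julia set has positive area.
\end{itemize}
\end{thm}

\subsection{Outline of the paper}
\textbf{Section~\ref{s:back}} states the results that we quote. No statement of \cite{DL1} is used. In \textbf{Section~\ref{s:par}} we follow three successive parabolic bifurcations on the unstable manifold. \textbf{Section~\ref{s:ql}} is the core of the paper: it shows that the third parabolic map has a quadratic-like restriction. \textbf{Section~\ref{s:main}} deduces Theorem~\ref{thm:main}.

\subsection{Remarks about earlier work}
Several ideas come from \cite{DL1}: the chain of three bifurcations, the use of hyperbolic contraction to land periodic curves, and the return of the unstable manifold to a Siegel map. Our tree is a skeleton of the valuable flower of \cite{DLS,DL1}. That paper also proves much that we do not, including a renormalization horseshoe and the description of the escaping sets.

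Lemma~\ref{lem:exp} follows McMullen's expansion argument \cite{McM3}. Lemma~\ref{lem:avoid} is an elementary relative of Kahn's pull-off argument, and \S\ref{ss:finish} is a version of his passage from pseudo-quadratic-like to quadratic-like maps \cite{K}. Trapping disks come from Buff and Ch\'eritat \cite{BC} and from Avila and Lyubich \cite{AL2}. Semicontinuity of the area is used as in Douady's program \cite{BC}. We need neither the criterion of \cite{AL1} nor the Poincar\'e series estimates of \cite{AL2}.

Rigidity and JLC are now known for all bounded combinatorics, by near-degenerate methods \cite{DL2}. That theorem gives neither the scaling at $c(\theta)$ nor the area. Boundedness of limiting parabolic basins was recently obtained in \cite{DLL} from pseudo-Siegel bounds and transcendental dynamics; it is the closest relative of Section~\ref{s:ql}. Neither result is used here.

\section{Background on the pacman renormalization}\label{s:back}

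\subsection{Quadratic-like maps}
We write $\Kf(f)$ for the filled Julia set and $\ee(s)=e^{2\pi is}$. The image of $\Mandel_s$ under tuning by $\Mandel_r$ is $\Mandel_{r,s}$, and so on. We use four classical facts.

\begin{itemize}
\item[(Q1)] \cite{DH} Straightening is continuous on the connectedness locus. In a holomorphic family over a polydisk it extends to a continuous function $\chi$, and $\chi^{-1}(v)$ is analytic for $v\in\Mandel$. In a one-parameter family, isolated solutions of $\chi=v$ have positive local degree.
\item[(Q2)] \cite[Theorem 7.1]{McM1} Two quadratic-like restrictions of the same iterate about the same critical point, both with connected Julia sets, have the same filled Julia set.
\item[(Q3)] (Yoccoz, see \cite{H}) $\diam\Mandel_r\to0$ as the denominator of $r$ tends to infinity.
\item[(Q4)] (Hu--Jiang, McMullen; see \cite{J,McM2} and \cite[\S1.2]{AL2}) An infinitely renormalizable quadratic polynomial with bounded combinatorics and \emph{a priori} bounds has a locally connected Julia set.
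\end{itemize}

\subsection{Pacmen}
A pacman $g\colon U\to V$ has a fixed point $\alpha$, one critical point $c_0$ with value $c_1$, and a marked arc $\gamma_1$ from $\alpha$ to $\partial V$. Only the properties listed below will be used.

Near $\theta$, the map $R_\prm^\mm$ is a M\"obius transformation. Let $t$ be a real M\"obius coordinate in which it is $t\mapsto\lambda t$. If $\alpha(f)$ has multiplier $\ee(\vartheta)$ with $\vartheta$ close to $\theta$, put $t(f)=t(\vartheta)$.

\smallskip\noindent
\textbf{(P1) Hyperbolicity} \cite[\S3 and Theorem 7.7]{DLS}. There is an analytic renormalization operator $\RR$ with a hyperbolic fixed point $f_\star$, and $t(\RR g)=\lambda^\ell t(g)$ for some $\ell\ge1$. (This is stated for neutral $g$ and extends by analyticity.) The local stable manifold is $\{t=0\}$, and $t$ is a coordinate on the unstable manifold $\WW^u$. We write $G_x\in\WW^u$ for the map with $t=x$.

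The map $f_\star$ has a Siegel quasidisk $Z$ with $c_0\in\partial Z$. Let $Z'$ be the other preimage of $Z$ attached at $c_0$. The points $c_0,c_1$ are not on $\gamma_1$, and $V\setminus(\gamma_1\cup\overline Z)$ is a disk.

\smallskip\noindent
\textbf{(P2) Siegel maps} \cite[Theorem 1.1, Corollary 3.7, Lemma 7.8]{DLS}. Let $f_\circ$ be a quadratic-like map hybrid equivalent to $p_{c(\theta)}$. There is an analytic renormalization operator, defined near $f_\circ$, that sends $f_\circ$ into the local stable manifold and multiplies $t$ by $\lambda^j$. The residue of $j$ modulo $\ell$ can be prescribed. Indeed, every Siegel pacman with rotation number $\theta$ is attracted to $f_\star$, so one may start with any number of blocks of $\mm$ prime steps.

\smallskip
Suppose $f$ is near $f_\circ$, $n$ is large and $\lambda^nt(f)$ is small. Composing these operators gives a \emph{tower}
\[
f,\ g_0,\ g_1=\RR g_0,\ \dots,\ g_K=:\RR_nf,\qquad t(g_K)=\lambda^nt(f),\quad K\asymp n .
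\]
By hyperbolicity there is $\omega<1$ such that
\begin{equation}\label{eq:conv}
\|g_k-G_{t(g_k)}\|\le C\omega^k .
\end{equation}
In particular, $g_k$ is close to $f_\star$ when $k$ and $K-k$ are large.

\smallskip\noindent
\textbf{(P3) Charts} \cite[\S\S2, 4]{DLS}. There are conformal embeddings $\Phi_k$ of $V\setminus\gamma_1$ onto sectors in the plane of $f$. They respect $c_1$ and $\alpha$, and extend to both sides of $\gamma_1$. For $w\in\Dom g_k\setminus\{\alpha\}$, the orbit of $\Phi_k(w)$ stays in a compact part of $\Dom f$ and first returns to the sector at $\Phi_k(g_kw)$. We call this piece of orbit the \emph{level $k$ segment issued from $w$}.

The return time takes two values $a_k\asymp b_k$. They grow geometrically, and $a_K\asymp\lambda^{n/2}$. Cycles of $g_k$ other than $\alpha$ lift to cycles of $f$ with the same multiplier.

Outside a small neighborhood of $\alpha$ we have $\Phi_{k+1}=\Phi_k\circ\phi_k$, where $\phi_k$ depends continuously on $g_k$. For $f_\star$, the map $\phi$ preserves the two sides of $\partial Z$, and its iterates converge to the attracting fixed point $c_1$. Fix a small disk $D$ about $c_1$ with $\phi(D)\Subset D$.

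\smallskip\noindent
\textbf{(P4) Tilings} \cite[Lemma 4.2, Theorem 4.6]{DLS}. The level $k$ segments fill a tiling that approximates $\overline Z$. Those issued away from $\alpha$ fill a wall that approximates $\partial Z$. In the charts this reads as follows. For all $r,\eps>0$ there is $m$ such that, for $m\le l\le k-m$ and $w\in V\setminus\gamma_1$:
\begin{itemize}
\item[(a)] if $\Phi_l(w)$ lies on a level $k$ segment, then $\dist(w,\overline Z)<\eps$; if this segment is issued from outside $\Disk(\alpha,r)$, then $\dist(w,\partial Z)<\eps$;
\item[(b)] if $w\in Z$ and $\dist(w,\partial Z)\ge\eps$, then $\Phi_l(w)$ lies on a level $k$ segment issued from $\Disk(\alpha,r)$.
\end{itemize}
The radius $r$ is arbitrary, because each $\phi_k$ moves points that are near $\alpha$ away from $\alpha$.

\smallskip\noindent
\textbf{(P5) Maximal extension} \cite[Theorem 5.5 and \S6]{DLS}. Let $G\in\WW^u$. The maps $\phi$ identify the copies of $D$ in the planes of $\RR^{-k}G$ with an exhaustion of $\C$. In this coordinate the two branches of $G$ extend to maps $\mathbf f_\pm$ onto $\C$. They are \emph{$\sigma$-proper}: components of preimages of compact sets are compact. On any compact subset of its domain, $\mathbf f_\pm$ is an iterate of $\RR^{-k}G$ for all large $k$. If $\alpha(G)$ is parabolic, it has exactly one cycle of attracting petals.

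\subsection{First consequences}

\begin{lem}\label{lem:lift}
If $g_k^j$ maps a domain $W\subset V\setminus\gamma_1$ into $V\setminus\gamma_1$, then $\Phi_k\circ g_k^j=f^{j'}\circ\Phi_k$ on $W$ for a single $j'$. In particular, quadratic-like restrictions of $g_k^j$ inside $D$ lift to quadratic-like restrictions of an iterate of $f$.
\end{lem}
\begin{proof}
At each point the identity holds with one of finitely many $j'$. By the identity theorem, near each point it holds with a single $j'$. Two values cannot hold on the same open set, since $f$ has no open set of periodic points. Now use that $W$ is connected.
\end{proof}

\begin{lem}\label{lem:limit}
Let $p_n$ be quadratic polynomials with $\RR_np_n\to G\in\WW^u$. Rescale their planes by $z\mapsto(z-c_1)/\Phi_K'(c_1)$. Along a subsequence, for all $i,j\ge 0$, the maps $p_n^{ia_K+jb_K}$ converge to the $\sigma$-proper map $\mathbf f_-^i\circ\mathbf f_+^j$ on its domain, up to a linear change of coordinate.
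\end{lem}
\begin{proof}
By \eqref{eq:conv}, $g_{K-k}\to\RR^{-k}G$ for each $k$. By the Koebe theorem, the rescaled charts $\Phi_{K-k}$ converge along a subsequence. Their limits form a univalent map of the plane of (P5), hence a linear map. Apply (P5) and Lemma~\ref{lem:lift}.
\end{proof}

\subsection{The trap}\label{ss:trap}
The rotation on $\partial Z$ is minimal. So there is $\eps_0>0$ such that, for $g$ near $f_\star$, every point within $\eps_0$ of $\partial Z$ lands in $\phi(D)$ after a bounded positive number of steps. The remaining points of $Z$ are mapped into $Z$. Define the \emph{trap}
\[
\CC=\{w\in\overline D:\ \dist(w,\overline Z)\ge\eps_0\}.
\]
Then a $g$-orbit that starts in $Z$ stays in $\Dom g$ at least until it hits $\CC$.

Fix a point $w_\star\in\partial Z'\setminus\{c_0\}$, close to $c_0$, whose image lies on the critical orbit of $f_\star$. A \emph{trapping disk} is a Jordan disk $E\Subset V\setminus(\gamma_1\cup\overline Z)$ that contains $\CC$ and $w_\star$. Every trapping disk is compactly contained in another one, denoted $E^+$.

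\section{Parabolic bifurcations on the unstable manifold}\label{s:par}

\subsection{Petals}
\begin{lem}\label{lem:petal}
Let $G\in\WW^u$ have a cycle, other than $\alpha$, whose multiplier is a root of unity. Then this cycle has exactly one cycle of attracting petals. After replacing $G$ by an antirenormalization, one petal has a Fatou parametrization $\psi$ with $\psi(0)=c_1$ such that $\psi$ is univalent on $\{\Re\zeta>-3/4\}$ and the orbit of $\psi\{\Re\zeta\ge-1/2\}$ stays in a compact part of $\Dom G$.
\end{lem}
\begin{proof}
The return map with multiplier $1$ is a word in $\mathbf f_\pm$, so it extends to a $\sigma$-proper map $\mathbf H$. If $\mathbf H$ were the identity on a component of its domain, that component would be $\C$. This is impossible, since every preimage of $c_1$ is critical.

Now apply Fatou's argument. The pullbacks of a closed half-plane petal are compact. They cannot all be univalent, since that would give a univalent entire function omitting the parabolic point. So every cycle of petals captures the critical orbit of $\RR^{-k}G$ for large $k$, and there is only one cycle.

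The parametrization $\psi$ extends until it meets a critical point, which happens at $\zeta=-1$. The image of $\{\Re\zeta\ge-3/4\}$ is relatively compact in $\Dom\mathbf H$, so (P5) gives the last assertion.
\end{proof}

\subsection{Three parameters}
Recall the standard local bifurcation. Suppose a cycle has multiplier $\ee(a/b)$, $b\ge2$, and one cycle of petals. For nearby maps it splits off a single cycle of $b$ times the period. The two multipliers $\rho,\rho'$ are holomorphic, and
\[
\rho'=1-(b^2+o(1))\big(\rho\,\ee(-a/b)-1\big).
\]
So if $\rho$ is a local coordinate on $\WW^u$, then so is $\rho'$.

Choose a small $x_1$ at which $\alpha$ has a rational rotation number $r$. By (P5), a cycle $\gamma$ bifurcates there. Its multiplier $\rho_1$ maps a neighborhood $\VV_1$ of $x_1$ conformally onto a round disk about $1$.

Choose $x_2\in\VV_1$ with $\rho_1(x_2)=\ee(s)$, where $s=1/\mu$ and $\mu\ge2$. By Lemma~\ref{lem:petal}, a cycle $\delta$ bifurcates from $\gamma$. Its multiplier $\rho_2$ maps a neighborhood $\VV_2\subset\VV_1$ of $x_2$ conformally onto a round disk about $1$.

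The point $\alpha$ is repelling at $x_2$. Indeed, the three regions where $\alpha$, $\gamma$ or $\delta$ is attracting are disjoint, because the approximating polynomials have at most one attracting cycle. The last two are already half-disks with smooth boundary through $x_2$, so there is no room for the first.

Shrink $\VV_2$ so that $\alpha$ is repelling on it. Choose $x_3\in\VV_2$ with $\rho_2(x_3)=\ee(1/\nu)$, $\nu\ge2$. We may replace all these parameters by their antirenormalizations at any time.

\subsection{Admissible families}
A holomorphic family $(f_c)_{c\in\DD}$ of quadratic-like maps near $f_\circ$ is \emph{admissible with copy $\Mandel'$} if:
\begin{itemize}
\item $c\mapsto t(f_c)$ maps $\DD$ conformally onto a fixed small disk $\Disk(0,\eps_1)$;
\item $f_c$ is conformally conjugate, holomorphically in $c$, to a restriction of $p_c^j$, where $j$ is the period of $\Mandel'$;
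\item if $\alpha(f_c)$ is attracting, then $c$ is in the main component of $\Mandel'$.
\end{itemize}
The quadratic family near $c(\theta)$ is admissible with copy $\Mandel$.

On an admissible family we use the coordinate $x=\lambda^nt(f_c)$. By \eqref{eq:conv}, $\RR_nf_c\to G_x$ uniformly as $n\to\infty$. Let $r_n$ be the rational number with $t(r_n)=\lambda^{-n}x_1$, so that $R_\prm^\mm(r_n)=r_{n-1}$.

\begin{lem}\label{lem:chain}
For large $n$, the parameters near $x_3$ at which the cycle $\delta$ of $\RR_nf_c$ is attracting lie in the main component of $\Mandel'_{r_n,s}$. The cycles $\gamma$ and $\delta$ lift to the cycles that define $\Mandel'_{r_n}$ and $\Mandel'_{r_n,s}$.
\end{lem}
\begin{proof}
The cycles persist, their multipliers remain local coordinates, and they lift to cycles of $p_c$. The connected region $\{|\rho_1|<1\}$ thus lies in a hyperbolic component. This component touches the main component of $\Mandel'$ at internal angle $r_n$ and differs from it, so it is the $r_n$-satellite. Repeat the argument at the parameter where $\rho_1=\ee(s)$.
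\end{proof}

\section{A quadratic-like restriction}\label{s:ql}

\begin{thm}\label{thm:ql}
After an antirenormalization, an iterate of $G=G_{x_3}$ has a quadratic-like restriction inside $D$ with critical value $c_1$. One of its fixed points belongs to the cycle $\delta$ and has multiplier $\ee(1/\nu)$.
\end{thm}

\subsection{The polynomials}
Let $p=p_n$ be the quadratic polynomial with $x$ close to $x_3$ and $\rho_2=\ee(1/\nu)$. Then $\RR_np\to G$. By Lemma~\ref{lem:chain}, $p$ lies on the boundary of the main component of $\Mandel_{r_n,s}$. Let $X\supset Y$ be its first two little filled Julia sets containing $c_1$. Their periods are $q$ and $N=\mu q$. Put
\[
P=p^q,\qquad F=p^N,\qquad H=F^\nu .
\]
The fixed points of $P|X$ are $\alpha$ and $\gamma$. The fixed points of $F|Y$ are $\gamma$ and the parabolic point $\delta$. Write $\delta_i=p^i(\delta)$ for $0\le i<N$. Let $\gamma'\in X$ and $\delta'\in Y$ be the other preimages of $\gamma$ and $\delta$.

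We rescale as in Lemma~\ref{lem:limit}. In this section the words \emph{bounded}, \emph{definite} and \emph{converge} refer to the rescaled plane as $n\to\infty$, and we pass to subsequences freely. The period $q$ is a fixed combination of $a_K$ and $b_K$, so $P,F,H$ converge to $\sigma$-proper maps. Consequently:
\begin{equation}\label{eq:L}
\parbox{0.85\textwidth}{lifts of uniformly convergent paths converge, provided their starting points converge inside the limit domain.}
\end{equation}

Let $\psi$ be the Fatou parametrization with $\psi(0)=c_1$. Let $T$ and $\tau\subset T$ be the closures of the forward orbits of $\psi\{\Re\zeta\ge-1/2\}$ and $\psi[0,\infty)$. The set $T$ contains the postcritical set. It is a union of \emph{flowers} $T_i\ni\delta_i$, each with $\nu$ petals. We have $T\cap Y=T_0$, and we put $T^*=T\setminus T_0$.

By Lemma~\ref{lem:petal}, $T$ consists of level $K$ segments issued at a definite distance from $\alpha$. So (P4a) applies to $T$, and the flowers converge to a locally finite family of disjoint full continua.

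Give $\Sigma=\C\setminus T$ its hyperbolic metric, which is the one meant by \emph{length} and $\|\cdot\|$. The Schwarz lemma gives $\|Dp\|\ge1$ on $p^{-1}\Sigma$. Quantitatively \cite[\S2]{McM1},
\begin{equation}\label{eq:schwarz}
\dist_\Sigma\big(z,\ \Sigma\setminus p^{-j}\Sigma\big)\le R\quad\Longrightarrow\quad\|Dp^j(z)\|\ge\kappa(R)>1 .
\end{equation}
A point is at bounded $\Sigma$-distance from $\delta'$ exactly when it is bounded and at a definite distance from $T$. The \emph{size} of a path in $\Sigma$ is the diameter of its lift to the universal cover. Pullbacks increase neither length nor size.

\begin{lem}\label{lem:deg}
Let $\Delta\supset T_0$ be a disk disjoint from $T^*$. Let $\Delta_j$ be the component of $F^{-j}\Delta$ containing $T_0$. Then $\Delta_j$ is a disk disjoint from $T^*$, and $F^j\colon\Delta_j\to\Delta$ has degree $2^j$. For every continuum $\Gamma$ with $T_0\subset\Gamma\subset Y\cap\Delta$,
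\[
\Delta_j\cap F^{-j}\Gamma=Y\cap F^{-j}\Gamma .
\]
\end{lem}
\begin{proof}
The set $T^*$ is $F$-invariant and contains $p^i(c_1)$ for $0<i<N$. So the pullback of $\Delta$ along the cycle meets $c_1$ once per period. The set $Y\cap F^{-j}\Gamma$ is connected and contains $T_0$, so it lies in $\Delta_j$. It already contains $2^j$ preimages of each point of $\Gamma$.
\end{proof}

\subsection{The ends}
Expansion is weak near the points $\delta_i$ and near $\alpha$. We describe both kinds of region.

Put $\eta_i(\eps)=p^i(\Disk(\delta,\eps))$. For small $\eps$, the map $H$ is injective on $\eta_i(\eps)$. Near $\delta$, the complement of $T_0$ consists of $\nu$ sectors, each preserved by $H$. Under the local inverse of $H$, all points of $\eta_i(\eps)\setminus T$ converge to $\delta_i$. Two further remarks will be useful.
\begin{itemize}
\item[(i)] In a bounded region, a point close enough to $T$ lies in some $\eta_i(\eps)$, or else it lies in the immediate basin and $H$ maps it into $T$.
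\item[(ii)] If $\eps$ is small, $y\in\eta_i(\eps)$, and $p^j(y)\in\tau$ for some $j\le3N$, then $y\in\tau$. This holds because $\tau$ is locally backward invariant near the cycle.
\end{itemize}

\begin{lem}\label{lem:alpha}
There is a disk $O\ni\alpha$ in $\Sigma$ on which $p$ is injective, and a universal covering of $O\setminus\{\alpha\}$ by $\{\Re u>0\}$, with the following properties. We call $\Re u$ the \emph{depth}.
\begin{itemize}
\item[(a)] The map $p$ and the deck transformation act as translations. They generate a lattice of bounded geometry, and $P$ decreases the depth by $1$.
\item[(b)] For every $d$ there is $r$ such that level $K$ segments issued from $\Disk(\alpha,r)$ have depth greater than $d$.
\item[(c)] On any fixed range of depths, for large $n$, the metric of $\Sigma$ is at least $c\,|du|/(1+\Re u)$, with $c>0$ independent of the range.
\end{itemize}
\end{lem}
\begin{proof}
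Let $\rho$ be the multiplier of $\alpha(p)$. Let $\Psi\colon\C\to\C$ be the Poincar\'e function, so that $\Psi(\rho\zeta)=p(\Psi(\zeta))$. We take $u=\mathrm{const}-\log\zeta/\log|\rho^q|$.

For both $p$ and $g_K$, the backward orbits converging to $\alpha$ form a torus. Lifting segments gives an injective holomorphic map between these tori, hence an isomorphism. So $\Phi_K$ is affine in logarithmic linearizing coordinates, and the two lattices are similar. The tori of $g_K$ converge, since $\alpha(G)$ is repelling. Also $\log|\rho|\asymp\lambda^{-n}\asymp q^{-2}$, so the lattice in the $u$-plane has covolume $\asymp1$. This proves (a).

Take a small linearization disk of $\alpha(G)$. In it, choose a compact set $\Xi$ that misses $\gamma_1$ and whose interior meets every backward orbit converging to $\alpha$. The oscillation of $u\circ\Phi_K$ on $\Xi$ is bounded. Choose the constant in $u$ so that $\max_\Xi\Re u\circ\Phi_K=-1$.

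Every point of depth greater than $-1$ then lies on the lift of a backward orbit of a point of $\Xi$. Such a point is not in $T$. It also determines that backward orbit, by its next visit to the sector. So $\Psi$ is injective on this region. We let $O$ consist of $\alpha$ and the points of positive depth. A point close to $\alpha(g_K)$ needs many steps to reach $\Xi$, which gives (b).

The set $\Psi^{-1}(T)$ has a point at bounded $u$-distance from $\Phi_K(\Xi)$. Otherwise Montel's theorem would give, in the limit, a nonconstant entire function omitting the interior of $T_0$. By invariance, $\Psi^{-1}(T)$ contains all lattice translates of that point with smaller real part. Since $\Psi\colon\Psi^{-1}\Sigma\to\Sigma$ is a covering, (c) follows from the standard lower bound for the hyperbolic density \cite{BP}.
\end{proof}

The \emph{ends} are the sets $O(d)=\{\text{depth}>d\}\cup\{\alpha\}$ and $\eta_i(\eps)$. Their union is denoted $\EE(d,\eps)$. In each end we write $\iota$ for the local inverse of $H$.

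\begin{lem}\label{lem:capture}
For every $L$ there are $d,\eps$ with the following property. Let $\sigma$ be a path of size at most $L$ from a point $z$ to a preimage $z'\in H^{-1}(z)$. Suppose the $L$-neighborhood of $\sigma$ meets $O(d)$, respectively $\eta_i(\eps)$. Then the successive lifts of $\sigma$ are the paths $\iota^k\sigma$, and they converge to $\alpha$, respectively $\delta_i$.
\end{lem}
\begin{proof}
In the first case $\sigma\subset O(\mu\nu)$, by Lemma~\ref{lem:alpha}(c). In the second, pull back by $p^i$ and use completeness of the metric at $\delta$: the path lies in $\eta_i(\eps')$ with $\eps'$ small. In both cases injectivity of $H$ gives $z'=\iota(z)$.
\end{proof}

\begin{lem}[Expansion]\label{lem:exp}
There is an integer $a$ such that for all $d,\eps$ there is $\kappa>1$ with the following property. Fix any bounded region and let $n$ be large. If $z$ lies in this region and $H^az\in\Sigma\setminus\EE(d,\eps)$, then $\|DH^a(z)\|\ge\kappa$.
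\end{lem}
It is essential that $\kappa$ does not depend on the region.
\begin{proof}
We follow the orbit of $z$ down the tower. Fix a trapping disk $E$, a small $r$ and then a large $m$. For large $n$ we have $z\in\Phi_m(D)$. Suppose an iterate of $z$ equals $\Phi_k(w)$, with $w\in D$ and $m\le k<K-m$. There are three cases.

\emph{The point $w$ is in $\CC$.} By (P4a), $\Phi_k(E^+)$ misses $T$, so $\Phi_k(E)$ has bounded $\Sigma$-diameter. It contains a point, close to $\Phi_k(w_\star)$, that lands in $T$ within $O(a_k)$ steps. By \eqref{eq:schwarz} the orbit gains a definite factor.

\emph{The point $w$ is in $Z$, at distance at least $\eps_0$ from $\partial Z$.} By (P4b) and Lemma~\ref{lem:alpha}(b), the iterate has depth greater than $d+a\mu\nu$ if $r$ is small. Then $H^az\in O(d)$, which is excluded.

\emph{The point $w$ is within $\eps_0$ of $\partial Z$.} By \S\ref{ss:trap}, the orbit enters $\Phi_{k+1}(D)$ within $O(a_k)$ steps, and we continue.

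If the third case always occurs, the orbit reaches the bounded set $\Phi_{K-m}(D)$. There, by remark (i), it cannot be very close to $T$: otherwise $H^az$ would lie in $T$ or in some $\eta_i(\eps)$. So it is at bounded $\Sigma$-distance from $\delta'$. Since $F(\delta')\in T$, \eqref{eq:schwarz} applies again.

The whole descent takes $O(\sum_k a_k)=O(N)$ steps, with a constant independent of $m$. Choose $a$ so that $a\nu N$ exceeds this time by at least $\nu N$.
\end{proof}

\subsection{The tree}\label{ss:tree}
Let $\sigma_0\subset Y$ be the arc from $\delta$ to $\delta'$ that $F$ folds onto the closure of $\psi[0,\infty)$. Let $\sigma_1,\sigma_2,\dots$ be its successive $F$-lifts, each starting where the previous one ends. After straightening, this is the usual spine joining the two fixed points of a quadratic polynomial. So the $\sigma_k$ form an arc from $\delta$ to $\gamma$, and for $k\ge1$ they miss the immediate basin. The tree
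\[
A=(\tau\cap Y)\cup\bigcup_{k\ge0}\sigma_k\cup\{\gamma\}
\]
satisfies $F(A)\subset A$ and has $\gamma$ as an endpoint.

Repeat this one level up. Let $\sigma'_0\subset X$ be the arc from $\gamma$ to $\gamma'$ that $P$ folds onto $[c_1,\gamma]\subset A$. It lies in $P^{\mu-1}(Y)$. Together with its successive $P$-lifts $\sigma'_k$, it forms an arc from $\gamma$ to $\alpha$. Beyond $\gamma'$ this arc misses the cycle of $Y$.

Let $\TT$ be the union of $T$, $\{\alpha\}$ and the forward orbits of $A$ and of all $\sigma'_k$. It is forward invariant, and $\TT\cap Y=A\cup T_0$. The set
\[
\TT^*=(\TT\setminus Y)\cup\{\gamma\}
\]
is a continuum containing $T^*$ and $\alpha$. The rescaled distance from $\alpha$ to $c_1$ tends to infinity. Hence, for large $n$:
\begin{equation}\label{eq:disk}
\text{a bounded continuum that misses $\TT^*$ lies in a disk that misses $\TT^*$.}
\end{equation}

\begin{lem}\label{lem:tree}
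There are $d,\eps>0$ such that:
\begin{itemize}
\item[(a)] $A$ is bounded, and it misses $O(d)$ and all $\eta_i(\eps)$ with $i\ne0$;
\item[(b)] $\TT\cap\eta_0(\eps)\subset T_0$, and $\TT^*$ is at a definite distance from $T_0$;
\item[(c)] in the half-plane $\Re u>d$, the set $\TT$ consists of the disjoint lattice translates of one arc. This arc is invariant under a translation representing $P$, and it has a fundamental piece of bounded $u$-diameter.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:L}, the arcs $\sigma_0$ and $\sigma_1$ converge. The arc $\sigma_1$ misses $\tau$ and the immediate basin, and $F^2(\sigma_1)\subset\tau$. By remarks (i) and (ii), it is at a definite distance from $T$. So its size is bounded.

Group the $\sigma_k$, $k\ge1$, into blocks of $\nu$ arcs. The blocks are successive $H$-lifts of size at most some $L$. They converge to $\gamma$, so by Lemma~\ref{lem:capture} their $L$-neighborhoods miss $\EE(d,\eps)$ for suitable $d,\eps$. Apply Lemma~\ref{lem:exp} along geodesics joining points of a block. As long as the blocks stay in a given bounded region, their sizes drop by the factor $\kappa$ every $a$ steps. The sum of the sizes is then bounded independently of the region, so the blocks never leave a suitable one. Thus $A$ converges uniformly. Since $F(\sigma_0)\subset\tau$, we obtain (a).

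By \eqref{eq:L} again, $\sigma_0'$ and $\sigma_1'$ converge. The arc $\sigma'_1$ misses $\tau$ and the immediate basin. Suppose a point $y\in\sigma'_1$ were very close to some $\delta_i$. Then $P^2y\in A$ would lie in a small $\eta$-end, hence in $\tau\cup\sigma_0$. Remark (ii) would give $y\in\tau$, which is false. So $\sigma'_1$ also has bounded size.

Group the $\sigma'_k$ into blocks of $\mu\nu$ arcs, and adjust $d,\eps$ to their size. These blocks converge to $\alpha$, so by Lemma~\ref{lem:capture} they miss all $\eta_i(\eps)$. The first block that meets $O(d)$ starts at bounded depth. By Lemma~\ref{lem:alpha}(c), it has bounded $u$-diameter. All later blocks are its translates.

Every $y\in\TT\setminus T$ has an iterate $p^j(y)$, $j\le3N$, that lies in $\tau$, in $\{\gamma,\alpha\}$, or on some $\sigma_k$ or $\sigma_k'$ with $k\ge1$. If $y$ is very close to $\delta$, only the first option is possible, and then $y\in\tau$ by (ii). The other points close to $T_0$ lie in the immediate basin of $\delta$, which misses $\TT^*$. This gives (b).

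If $y$ is very deep, its iterate lies on the invariant tail of $\bigcup\sigma'_k$. Since $p$ is injective on $O$, the point $y$ lies on a translate of that tail. The translates are disjoint, because the $q$ arcs $p^j(\bigcup\sigma_k')$, $0\le j<q$, are disjoint. This gives (c).
\end{proof}

\subsection{Pullbacks avoid the ends}
Put $Y_k=Y\cap H^{-k}(T_0)$. These are increasing continua that miss $\TT^*$.

\begin{lem}\label{lem:avoid}
There are $d,\eps$ such that, for any given bound and large $n$, the following holds. Let $e$ be a bounded path that starts in $T_0$ and misses $\TT^*$ and the postcritical set.
\begin{itemize}
\item[(a)] Every $F^j$-lift of $e$ that starts in $Y$ misses $\TT^*$.
\item[(b)] Let $e_1$ be a bounded $H$-lift of $e$ that starts in $Y$ and ends at $z$, with $H^2z\notin T$. Then $z$ is not in $O(d)$, nor in any $\eta_i(\eps)$ with $i\ne0$.
\end{itemize}
\end{lem}
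\begin{proof}
(a) Suppose the lift meets $\TT^*$ at $y$. Then $F^jy\in e\cap\TT\subset(A\cup T_0)\setminus\{\gamma\}$. Let $\Gamma$ be the union of $T_0$ and the arc of $A$ joining $T_0$ to $F^jy$. By \eqref{eq:disk}, some disk $\Delta\supset\Gamma\cup e$ misses $\TT^*$. The lift lies in $\Delta_j$, so $y\in Y$ by Lemma~\ref{lem:deg}. Thus $y=\gamma$. This is impossible, since $\gamma\notin e$.

(b) Suppose $z$ lies in such an end, with center $\xi\in\{\alpha,\delta_i\}$. We will show that $\xi\in Y$, which is false. Put $z_0=Hz$ and $z_k=\iota^kz_0$, so that $z_1=z$ and $z_k\to\xi$. By (a) and Lemma~\ref{lem:tree}(a), neither $z_0$ nor $z_1$ is in $\TT$.

\emph{Claim: a bounded path $\pi$ in $\C\setminus\TT$ joins $z_0$ to $z_1$ inside a slightly larger end.}

Let $\xi=\alpha$. The arcs of Lemma~\ref{lem:tree}(c) cut the half-plane into strips of bounded width, and $H$ preserves each strip. Go straight from $z_0$ toward the nearest arc, follow that arc on the same side for $\mu\nu$ periods, and come back to $z_1$. This path has bounded $u$-diameter. If $d$ is large, its hyperbolic diameter in $O$ is at most $1$.

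Let $\xi=\delta_i$. The images of $z_0$ and $z_1$ under $p^{N-i}$ are close to $\delta$ and outside $T$. So they lie in the same sector. Join them in that sector and pull back. The result misses $\TT$ by Lemma~\ref{lem:tree}(b).

In both cases $\pi$ lies well inside a disk that omits $c_1$. It is therefore bounded by the Koebe theorem, and the claim is proved.

By \eqref{eq:disk}, choose a disk $\Delta\supset Y_1\cup e\cup e_1\cup\pi$ that misses $\TT^*$. Write $\Delta^k=\Delta_{\nu k}$. Let $e_{k+1}$ be the lift of $e_k$ that ends at $z_{k+1}$. We show by induction on $k\ge1$ that
\[
e_k\ \text{starts in}\ Y_k,\qquad e_k\subset\Delta^{k-1}\cap\Delta^k,\qquad\iota^{k-1}\pi\subset\Delta^{k-1}.
\]
This is clear for $k=1$. Assume it for $k$. The path $\iota^k\pi$ is a lift of a path in $\Delta^{k-1}$, and it starts at $z_k\in\Delta^k$. So it lies in $\Delta^k$, and $z_{k+1}\in\Delta^k$. Since $e_k\subset\Delta^{k-1}$, we get $e_{k+1}\subset\Delta^k$. By Lemma~\ref{lem:deg} with $\Gamma=Y_1$, the path $e_{k+1}$ starts in $Y_{k+1}\subset\Delta^{k+1}$. Since $e_k\subset\Delta^k$, we get $e_{k+1}\subset\Delta^{k+1}$.

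Now fix $n$. The inverse branches that carry $e_1$ to $e_k$ form a normal family along $e_1$. They converge to $\xi$ near $z$, hence along the whole path. So the starting points of the $e_k$, which lie in $Y$, converge to $\xi$.
\end{proof}

\begin{lem}\label{lem:bounded}
The set $\bigcup_kY_k$ is bounded and lies at a definite distance from $T^*$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:tree}(b), the limit of $T_0$ lies in the interior of a closed Jordan disk $B$ that stays at a definite distance from $\TT^*$. Let $h(z)$ be the infimum of the lengths of paths from $B$ to $z$ that miss $\TT^*$, with $h=0$ on $B$. It suffices to bound $h$ on all $Y_k$.

Take $d,\eps$ from Lemma~\ref{lem:avoid}, with $\eps$ so small that $H^2(\eta_0(\eps))\subset\operatorname{int}B$. Take $a,\kappa$ from Lemma~\ref{lem:exp}, and put $J=a+2$.

Let $B_j$ be the component of $H^{-j}B$ containing $T_0$. For $j\le J$ these sets converge to compact sets disjoint from the limit of $T^*$. They miss $\TT^*$ by Lemma~\ref{lem:avoid}(a). The same holds for a slightly larger $B$, so $h\le C$ on $B_J$. Choose $R$ with $R/\kappa+C<R$. We show by induction that $h<R$ on $Y_{Jk}$.

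Let $y\in Y_{J(k+1)}$. If $H^Jy\in B$, put $e=\emptyset$. Otherwise, join $\partial B$ to $H^Jy$ by a path $e$ of length less than $R$ that misses $\TT^*$ and $\operatorname{int}B$. The continuum $B\cup e\cup Y_{Jk}$ is bounded in terms of $R$. By \eqref{eq:disk} it lies in a disk $\Delta$ that misses $\TT^*$. By Lemma~\ref{lem:deg} we have $y\in\Delta_{\nu J}$, and the full preimage of $B$ in $\Delta_{\nu J}$ is $B_J$.

If $e=\emptyset$, this shows that $y\in B_J$. Otherwise the lift $e_J$ of $e$ that ends at $y$ starts on $\partial B_J$. The paths $e_j=H^{J-j}(e_J)$ start on $\partial B_j$ and have length less than $R$. Hence they are bounded.

Extend $e$ inside $B$ to a point of $T_0$, avoiding the postcritical set, and extend the $e_j$ by lifting. By Lemma~\ref{lem:avoid}(a), all $e_j$ miss $\TT^*$. Apply Lemma~\ref{lem:avoid}(b) to the initial parts of the extended $e_1$ and $e_2$. It shows that $e_2$ misses all ends except possibly $\eta_0(\eps)$. It misses that end too, since $H^2(e_2)=e$ misses $\operatorname{int}B$.

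Lemma~\ref{lem:exp} now gives $\|DH^a\|\ge\kappa$ along $e_J$. Therefore $h(y)\le C+R/\kappa<R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ql}}\label{ss:finish}
Pass to the limit, and let $\mathbf F$ be the limit of $F$. By Lemma~\ref{lem:bounded}, the limits of the $Y_k$ lie in one component of the preimage of a large closed disk. So the closure $S_0$ of their union is a compact invariant subset of $\Dom\mathbf F$. It misses $T^*$.

Let $S$ be $S_0$ with its bounded complementary components filled in. The maximum principle, applied to the polynomials, bounds all iterates on $S$ uniformly. The iterates are not uniformly bounded near a parabolic point. So $S$ misses $T^*$ as well.

Uniformize $\widehat\C\setminus S$ by the exterior of the unit disk. Choose a disk $\Delta\supset S$, disjoint from $T^*$, such that $\Delta\setminus S$ is a round annulus in this coordinate. By Lemma~\ref{lem:deg}, each $\mathbf F^j\colon\Delta_j\setminus S\to\Delta\setminus S$ is a covering of degree $2^j$. Thus $\mathbf F$ induces an analytic double covering of the unit circle.

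By reflection, the inverse branches of all its iterates are univalent on disks of a fixed radius centered on the circle. So they have bounded distortion. Partition the circle by the preimages of a fixed point. Each interval of one generation then splits into two intervals of comparable length. Hence the lengths decay exponentially, and the circle map is expanding.

An expanding analytic circle map covers a thin annulus by a compactly contained subannulus. So $\mathbf F$ has a quadratic-like restriction with filled Julia set $S\supset T_0$. By (P5), it is a restriction of an iterate of $\RR^{-k}G$ inside $D$, for large $k$. \qed

\section{Proof of the main results}\label{s:main}

\subsection{The copies}
For $g$ near $G_{x_3}$, Theorem~\ref{thm:ql} gives a quadratic-like map $F_g$ that depends holomorphically on $g$. Let $\chi(g)$ be its straightening. Take a small disk $\VV\Subset\VV_2$ about $x_3$. Since $\rho_2$ is a coordinate, $\chi(G_x)\ne c(1/\nu)$ for $x\in\partial\VV$.

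Let $I$ be the union of a satellite copy $\Mandel_{s'}$ and a small closed neighborhood of $c(1/\nu)$ in the closed main component. Here $s'\ne1/\nu$ is a rational number close to $1/\nu$. By (Q3), we can make $I$ a continuum so close to $c(1/\nu)$ that $\chi(G_x)\notin I$ for $x\in\partial\VV$.

\begin{lem}\label{lem:copy}
For each $v\in I$ there is exactly one $x_\infty(v)\in\VV$ with $\chi(G_{x_\infty(v)})=v$.

Let $(f_c)$ be admissible with copy $\Mandel'$. For large $n$, uniformly in the family, there is exactly one $c$ with $x\in\VV$ and $\chi(\RR_nf_c)=v$. It is the image of $v$ under tuning by $\Mandel'_{r_n,s}$, and its coordinate $x_n(v)$ satisfies
\[
|x_n(v)-x_\infty(v)|\le C\omega^K .
\]
\end{lem}
\begin{proof}
Fix a small $b>0$ and consider the family
\[
G_x+b\,\omega^{-K}w\,(\RR_nf_c-G_x),\qquad x\in\overline\VV,\quad|w|<1 .
\]
By \eqref{eq:conv} it is uniformly close to $G_x$. So $\chi\notin I$ for $x\in\partial\VV$, and the winding number of $\chi|\partial\VV$ about $v\in I$ depends neither on $v$ nor on $w$.

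For $w=0$ and $v$ in the main component, the equation $\chi=v$ prescribes $\rho_2$. So this winding number is $1$. By (Q1), the set $\{\chi=v\}$ is the graph of a holomorphic function $w\mapsto x\in\VV$. The Schwarz lemma at $w=\omega^K/b$ gives the estimate.

The resulting parameter $c(v)$ depends continuously on $v$. By Lemma~\ref{lem:lift}, the map $F_{\RR_nf_c}$ lifts to a quadratic-like restriction of an iterate of $p_c$. Consider the set of $v\in I$ for which $c(v)$ is the tuned image of $v$. It is closed, and it is nonempty by Lemma~\ref{lem:chain}.

It is also open. Since $1/4\notin I$, the standard quadratic-like restriction of $p_{c(v)}$ exists and persists nearby. By (Q2) it has the same filled Julia set as ours, and this remains true under perturbation. As $I$ is connected, the set is all of $I$.
\end{proof}

Put $\Mandel^{(n)}=\Mandel_{r_n,s,s'}$. These copies are centered at the main molecule, and $\mRR_\prm^\mm$ maps $\Mandel^{(n)}$ canonically onto $\Mandel^{(n-1)}$. We prove Theorem~\ref{thm:main} with $\Mandel_{-j}=\Mandel^{(n_0+j)}$, where $n_0$ is large.

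\subsection{Scaling}
Apply Lemma~\ref{lem:copy} to the quadratic family. For $v\in\Mandel_{s'}$, the corresponding point of $\Mandel^{(n)}$ has
\[
t=\lambda^{-n}\big(x_\infty(v)+O(\omega^K)\big).
\]
Here $x_\infty(v)$ is bounded away from $0$, and $K\asymp n$. So $\mRR_\prm^\mm$ multiplies $t$ by $\lambda+O(|t|^\eps)$ for some $\eps>0$. Since $t$ is a holomorphic coordinate at $c(\theta)$, the scaling law follows. \qed

\subsection{Rigidity and JLC}\label{ss:rigid}
Let $v_\star\in\Mandel_{s'}$ be the point that straightens to $c(\theta)$, and put $x_\star=x_\infty(v_\star)$. For $g$ near $G_{x_\star}$, an iterate of $F_g$ has a quadratic-like restriction $F'_g$ with critical value $c_1$, holomorphic in $g$. At $g=G_{x_\star}$ it is a map $f_\bullet$ hybrid equivalent to $p_{c(\theta)}$. From now on $f_\circ$ is either $p_{c(\theta)}$ or $f_\bullet$.

By Lemma~\ref{lem:copy}, the function $x\mapsto t(F'_{G_x})$ is injective on the set where the fixed point is attracting. This set has $x_\star$ on its boundary, so the function is a local coordinate at $x_\star$. Choose a small disk $\VV'\ni x_\star$ on which it is injective. Then fix $\eps_1$ so that its image contains $\Disk(0,2\eps_1)$.

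Let $(f_c)_{c\in\DD}$ be admissible with copy $\Mandel'$, and put
\[
f'_c=F'_{\RR_nf_c},\qquad\DD'=\{c\in\DD:\ x\in\VV',\ |t(f'_c)|<\eps_1\}.
\]
For large $n$, by \eqref{eq:conv} and Rouch\'e's theorem, $t(f'_c)$ maps $\DD'$ conformally onto $\Disk(0,\eps_1)$. By Lemmas~\ref{lem:lift} and~\ref{lem:copy}, the family $(f'_c)_{c\in\DD'}$ is admissible with copy $\Mandel'_{r_n,s,s'}$. Lemma~\ref{lem:copy} also shows that this copy lies in $\DD$. Finally, $|t(f_c)|=O(\lambda^{-n})$ on $\DD'$, so $\DD\setminus\overline{\DD'}$ has modulus at least $1$.

Fix a large $n$, and let $\mRR$ be the straightening of $\Mandel^{(n)}$. Starting from the quadratic family and iterating, we obtain admissible families $(f^{(j)}_c)_{c\in\DD_j}$ with
\[
\Dom\mRR^{j+1}\subset\DD_j,\qquad\operatorname{mod}(\DD_j\setminus\overline{\DD_{j+1}})\ge1 .
\]
By the Gr\"otzsch inequality, the disks $\DD_j$ shrink to a point $c_*$. So $\bigcap_j\Dom\mRR^j=\{c_*\}$, which is rigidity.

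The maps $f^{(j)}_{c_*}$, $j\ge1$, are the successive renormalizations of $p_{c_*}$. They all lie in a small neighborhood of $f_\bullet$, which gives \emph{a priori} bounds. Now (Q4) gives JLC. \qed

\subsection{Positive measure}
Fix a closed disk $Q\subset Z\cap D$ and a level $k_0$ so large that (P4b) applies to $Q$ with $l=k_0$. Choose $\mathfrak a>0$ with $\area\Phi_{k_0}(Q)\ge2\mathfrak a$ for all $f$ near either choice of $f_\circ$.

If $t(f)=0$, the tower is infinite. By (P4b), points of $\Phi_{k_0}(Q)$ then never escape, so $\area\Kf(f)\ge\mathfrak a$. The next lemma propagates this bound.

\begin{lem}\label{lem:area}
Let $n$ be large. Let $f$ be near $f_\circ$, with $\lambda^nt(f)\in\VV'$, and put $f'=F'_{\RR_nf}$. If $\Kf(f')$ is connected and has area at least $\mathfrak a$, then $\area\Kf(f)\ge\mathfrak a$.
\end{lem}

\begin{proof}
Let $T\subset\Kf(f)$ now be the forward orbit of $\Phi_K(\Kf(f'))$. It contains the postcritical set. Call a level $k$ \emph{intermediate} if $k$ and $K-k$ exceed a constant, which will be increased finitely many times. In an intermediate chart, $T$ is close to $\partial Z$ by (P4a). It is also almost dense along $\partial Z$, since it contains the critical orbit.

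Let $E$ be a trapping disk and $k$ an intermediate level. Then $\Phi_k(E^+)$ misses $T$. So every pullback $\Omega$ of $\Phi_k(E)$ is univalent with bounded distortion, and $\diam\Omega\le C\dist(\Omega,T)$.

\emph{Step 1: pullbacks stay on one side of $\partial Z$.} Let $W$ be a compact subset of $Z\cap D$ or of $V\setminus(\gamma_1\cup\overline Z)$. There are $j$ and a compact set $W'\subset D\setminus\partial Z$, on the same side as $W$, such that for intermediate $l$,
\begin{equation}\label{eq:side}
\Omega\cap\Phi_l(W)\ne\emptyset\quad\Longrightarrow\quad\Omega\subset\Phi_{l-j}(W').
\end{equation}
Indeed, $c_1\in T$ gives $\diam\Omega=O(|\Phi_l'(c_1)|)$, so $\Omega$ lies well inside $\Phi_{l-j}(D)$ for a fixed $j$. In that chart $\Omega$ is either tiny, or at a definite distance from $T$. In both cases it stays away from $\partial Z$.

\emph{Step 2: spreading.} Let $l_0\le k-m$, with $m$ large, and let $l_0$ be $k_0$ or an intermediate level. By (P4b) and \S\ref{ss:trap}, an orbit starting in $\Phi_{l_0}(Q)$ runs along level $k$ segments until it hits $\Phi_k(\CC)$. If it never hits, it stays in $\Kf(f)$.

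Let $S\subset\Phi_{l_0}(Q)$ be a measurable set of points that do hit, and let $A\subset E$ be measurable. Pull back $\Phi_k(E)$ along each orbit, from its first hit. By the Vitali lemma and bounded distortion, the pullbacks of $\Phi_k(A)$ form a set $S'$ with
\begin{equation}\label{eq:spread}
\area S'\ge c\,\area A\cdot\area S,\qquad c=c(E)>0 .
\end{equation}

Let $E'$ be any trapping disk. Until they land in $\Phi_k(A)$, orbits of $S'$ avoid $\Phi_l(E')$ for all intermediate $l\le k-m'$, where $m'=m'(E,E')$. Otherwise, by \eqref{eq:side}, the accompanying orbit from $S$ would be at a definite distance outside $\overline Z$ in the chart $l-j$. This contradicts (P4a).

\emph{Step 3: good points have definite density inside $Z$.} Fix a trapping disk $E$, and put $k_1=K-m$ with $m$ large and fixed. In the plane of $g_{k_1}$, the copy of $\Kf(f')$ is a tiny set about $c_1$ of definite area. A fixed iterate of this copy has a preimage $A\subset E$ near $w_\star$, also of definite area. Points of $\Phi_{k_1}(A)$ land in $T$ after one level $k_1$ segment.

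Given a trapping disk $E'$, call a point \emph{good} if it lies in $\Kf(f)$ and its orbit avoids $\Phi_l(E')$ for all intermediate $l$. Here ``intermediate'' is taken in a range narrow enough for $E'$.

Fix an intermediate $l_0$. The points of $\Phi_{l_0}(Q)$ that never hit $\Phi_{k_1}(\CC)$ are good, by (P4a). Apply Step 2 with $k=k_1$ to the remaining points. The resulting set $S'$ is good, and by \eqref{eq:side} it lies in $\Phi_{l_0-j}(Q')$ for a fixed compact set $Q'\subset Z\cap D$.

Hence, in every intermediate chart, the good points occupy a subset of $Q'$ of area at least $c_1'>0$. Neither $Q'$ nor $c_1'$ depends on $E'$.

\emph{Step 4: counting.} Choose $E'$ to contain the $f_\star$-preimage of $Q'$ in $Z'$. For intermediate $k$, let $A_k\subset E'$ be the $g_k$-preimage of the good subset of $Q'$. Its area is bounded below.

Put $S=\Phi_{k_0}(Q)\setminus\Kf(f)$. Every orbit from $S$ hits $\Phi_k(\CC)$. Apply Step 2 with the disk $E'$ and the set $A_k$. We obtain sets $S_k\subset\Dom f$ with
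\[
\area S_k\ge c'\area S,
\]
where $c'>0$ does not depend on $k$ or $n$.

An orbit from $S_k$ meets $\Phi_k(E')$. It then follows one level $k$ segment and reaches a good point. So the whole orbit avoids $\Phi_l(E')$ for all intermediate $l\le k-m''$, where $m''$ is a constant. Therefore $S_k$ and $S_l$ are disjoint for such $l$.

There are $\asymp K$ pairwise disjoint sets $S_k$, all in the bounded domain of $f$. Hence $\area S=O(1/K)$. For large $n$ this is less than $\mathfrak a$, and so $\area\Kf(f)\ge2\mathfrak a-\mathfrak a$.
\end{proof}

To finish, let $c^{(j)}\in\DD_j$ be the parameter with $t(f^{(j)}_c)=0$. At this parameter, $\Kf(f^{(j)}_c)$ is connected and has area at least $\mathfrak a$. Applying Lemma~\ref{lem:area} $j$ times gives $\area\Kf(p_{c^{(j)}})\ge\mathfrak a$.

The filled Julia set depends upper semicontinuously on the parameter, and $c^{(j)}\to c_*$. Hence $\area\Kf(p_{c_*})\ge\mathfrak a$. All cycles of an infinitely renormalizable quadratic polynomial are repelling. By Sullivan's theorem, its filled Julia set has empty interior, so it equals the Julia set. This completes the proof of Theorem~\ref{thm:main}. \qed

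\section*{Conventions and Notations}
A \emph{disk} is a simply connected domain, and $\Disk(a,r)$ is a round disk. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.
\begin{itemize}
\item $g_k$, $\Phi_k$, $\RR_nf=g_K$: the tower of $f$, its charts and its last level;
\item $G_x$: the maps on the unstable manifold;
\item $D$, $\CC$, $E$: the base disk, the trap and a trapping disk;
\item $T$, $\TT$, $\EE(d,\eps)$: the flowers, the tree and the ends, in Section~\ref{s:ql}.
\end{itemize}

\begin{thebibliography}{McM3}
\bibitem[AL1]{AL1} A. Avila and M. Lyubich, \emph{Hausdorff dimension and conformal measures of Feigenbaum Julia sets}, J. Amer. Math. Soc. 21 (2008), 305--363.
\bibitem[AL2]{AL2} A. Avila and M. Lyubich, \emph{Lebesgue measure of Feigenbaum Julia sets}, Ann. of Math. 195 (2022), 1--88.
\bibitem[BP]{BP} A. F. Beardon and Ch. Pommerenke, \emph{The Poincar\'e metric of plane domains}, J. London Math. Soc. 18 (1978), 475--483.
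\bibitem[BC]{BC} X. Buff and A. Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. 176 (2012), 673--746.
\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.
\bibitem[DLL]{DLL} D. Dudko, W. R. Lim and M. Lyubich, \emph{Rigidity of the attractor of neutral renormalization}, arXiv:2609.37383.
\bibitem[DL1]{DL1} D. Dudko and M. Lyubich, \emph{Local connectivity of the Mandelbrot set at some satellite parameters of bounded type}, Geom. Funct. Anal. 33 (2023); arXiv:1808.10425.
\bibitem[DL2]{DL2} D. Dudko and M. Lyubich, \emph{MLC at Feigenbaum points}, Publ. Math. IH\'ES, doi:10.5802/pmihes.2; arXiv:2309.02107.
\bibitem[DLS]{DLS} D. Dudko, M. Lyubich and N. Selinger, \emph{Pacman renormalization and self-similarity of the Mandelbrot set near Siegel parameters}, J. Amer. Math. Soc. 33 (2020), 653--733.
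\bibitem[H]{H} J. H. Hubbard, \emph{Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 467--511.
\bibitem[J]{J} Y. Jiang, \emph{Infinitely renormalizable quadratic polynomials}, Trans. Amer. Math. Soc. 352 (2000), 5077--5091.
\bibitem[K]{K} J. Kahn, \emph{A priori bounds for some infinitely renormalizable quadratics: I. Bounded primitive combinatorics}, arXiv:math/0609045.
\bibitem[McM1]{McM1} C. McMullen, \emph{Complex Dynamics and Renormalization}, Ann. of Math. Studies 135, Princeton, 1994.
\bibitem[McM2]{McM2} C. McMullen, \emph{Renormalization and 3-Manifolds which Fiber over the Circle}, Ann. of Math. Studies 142, Princeton, 1996.
\bibitem[McM3]{McM3} C. McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. 180 (1998), 247--292.
\end{thebibliography}

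\end{document}
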